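\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}

\title{Small prime factors and Chowla's Conjecture with large shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinis derived Chowla's Conjecture along a subsequence from Siegel zeros by replacing every Liouville factor with a function $\lambda_r$ that agrees with a real character at the primes above $r$. We prove unconditionally that replacing a single factor is enough. For $r=x^{1/u}$ with $3\le u\le\sqrt{\log x}$, the correlation of $\lambda_r(n)$ with any product $f_1(n+h_1)\cdots f_k(n+h_k)$ of $1$-bounded multiplicative functions is $O(K(\log u)^{-1+\epsilon})$, where $K=\prod_{p\mid h_1\cdots h_k}(1-1/p)^{-1}$. This holds for ordinary averages, at every scale $x$, and for nonzero shifts as large as $x$.

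The estimate comes from a conditional form of the Kubilius model: the prime factors of intermediate size of a polynomial value $F(n)$ are nearly independent, in total variation, of multiplicative conditions placed on any fixed number of shifts of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function. One expects the factorizations of distinct shifts of an integer to be unrelated, apart from congruence conditions. For fixed shifts, Chowla \cite{Chowla} made this precise in terms of $\lambda$. We are interested in the version where the shifts may grow, which is the one relevant to the correlation measures studied in \cite{CFMRS}.

\begin{conj}[Chowla's Conjecture, uniform version]
\label{uniform}
For each $k\geq1$,
\[
\max_{1\le h_1<\dots<h_k\le x}\Bigg|\sum_{n\le x}\lambda(n)\lambda(n+h_1)\cdots\lambda(n+h_k)\Bigg|=o(x).
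\]
\end{conj}

Matom\"aki, Radziwi{\l\l} and Tao \cite{MRT} obtained cancellation on average over the shifts. For fixed shifts and logarithmic averages, the case of two factors is due to Tao \cite{Tao}, and that of an odd number of factors to Tao and Ter\"av\"ainen \cite{TTodd}. Two factors with ordinary averages were recently treated by OpenAI \cite{OAI2}, and Lichtman \cite{Lichtman} improved the saving to $(\log x)^{1-\epsilon}$. Ordinary correlations of all orders are the subject of the preprint \cite{Voj}, cited in \cite{Tian}; we do not use it. For three or more Liouville factors and individual shifts as large as a power of $x$, we know of no $o(x)$ estimate.

A different line of work alters $\lambda$ at the large primes. Given a real Dirichlet character $\chi$, possibly the constant function $1$, let $\lambda_r$ be completely multiplicative with
\begin{equation}
\label{lambda_r}
\lambda_r(p)=-1\quad(p\le r),\qquad \lambda_r(p)=\chi(p)\quad(p>r).
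\end{equation}
When $r$ is a small power of $x$, sieve methods can evaluate correlations in which \emph{every} factor is of this kind; see Daboussi and S\'ark\"ozy \cite{DS}, and Klurman, Mangerel and Ter\"av\"ainen \cite{KMT} for general multiplicative functions. A Siegel zero of $L(s,\chi)$ would make $\lambda$ close to $\lambda_r$. Building on Germ\'an and K\'atai \cite{GK}, Chinis exploited this as follows.

\begin{thm}[\cite{Chinis}]
\label{Chinis}
Suppose that a real primitive character modulo $q$ has an $L$-function vanishing at $1-1/(\xi\log q)$, where $\xi>\exp\exp30$. For fixed distinct $h_1,\dots,h_k$ and $q^{10}\le x\le q^{(\log\log\xi)/3}$,
\[
\sum_{n\le x}\lambda(n+h_1)\cdots\lambda(n+h_k)\ll\frac{x}{(\log\log\xi)^{1/2}(\log\xi)^{1/12}}.
\]
\end{thm}

This was extended in \cite{TTSiegel}. Siegel zeros have since been ruled out \cite{OAISiegel,OAIQRH}, so what survives of the argument is its estimate for $\lambda_r$. It is then natural to ask how many of the factors really have to be altered. Our first result is that one suffices. The others can be $\lambda$ itself, or any bounded multiplicative functions, and the shifts can be as large as $x$.

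Throughout, a function is called $1$-bounded if its modulus is at most $1$. Multiplicative functions are extended to $\Z$ by $f(-m)=f(m)$ and $f(0)=0$.

\begin{thm}
\label{one_factor}
Fix $k\ge1$ and $\epsilon>0$. Let $3\le u\le\sqrt{\log x}$ and $r=x^{1/u}$. Let $q\le x^{1/5}$, and define $\lambda_r$ by \eqref{lambda_r} with a real character whose modulus divides $q$. For any $1$-bounded multiplicative functions $f_1,\dots,f_k$ and any integers $h_i$ with $0<|h_i|\le x$,
\[
\sum_{a\bmod q}\Bigg|\sum_{\substack{n\le x\\ n\equiv a\bmod q}}\lambda_r(n)f_1(n+h_1)\cdots f_k(n+h_k)\Bigg|
\ll_{k,\epsilon}\frac{\Delta}{\varphi(\Delta)}\cdot\frac{x}{(\log u)^{1-\epsilon}},
\]
where $\Delta=|h_1\cdots h_k|$.
\end{thm}

Behind this is a general independence statement. Fix $F\in\Z[X]$ of degree $\kappa\ge1$ without repeated roots, and let $\nu(p)$ be its number of roots modulo $p$. Given $z$ and $r$, put
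\[
\cP(n)=\{z<p\le r:\ p\mid F(n)\}.
\]
Its Kubilius model is the random set $\bP$ that contains each prime $p\in(z,r]$ independently with probability $\nu(p)/p$. For $m\neq0$, we write $|m|=m_{\le y}\,m_{>y}$, separating the prime factors up to $y$ from those above $y$. Integer roots of $F$ are omitted from all sums.

\begin{thm}
\label{main_thm}
Fix $F$, $k\ge1$ and $\epsilon>0$. Let
\[
3\le u\le\log x,\qquad 1\le H\le x,\qquad 1\le Q\le x^{1/2},\qquad z=u\log(3QH),\qquad r=x^{1/u},
\]
with $Q$ an integer. Let $h_1,\dots,h_k\in[-H,H]$ be integers with $\Delta:=|F(-h_1)\cdots F(-h_k)|\ne0$, and put $K=\Delta/\varphi(\Delta)$. Let $f_1,\dots,f_k$ be $1$-bounded multiplicative functions, let $\Phi$ be any $1$-bounded function on sets of primes, and let $\psi(n)$ be any $1$-bounded function of $n\bmod Q$ and $F(n)_{\le z}$. Then
\begin{equation}
\label{main_bound}
\sum_{n\le x}\big(\Phi(\cP(n))-\E\,\Phi(\bP)\big)\,\psi(n)\prod_{i=1}^kf_i(n+h_i)\ll_{F,k,\epsilon}\frac{Kx}{(\log u)^{1-\epsilon}}.
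\end{equation}
\end{thm}

For example, let $\mathcal A$ be a nonempty set of $n\le x$ defined by prescribing the signs $\lambda(n+h_i)$, or upper bounds for the largest prime factors of the $n+h_i$. Taking $\Phi$ to be an indicator function shows that the law of $\cP(n)$ for $n\in\mathcal A$ is within $O(Kx(\log u)^{-1+\epsilon}/|\mathcal A|)$ of the law of $\bP$ in total variation. The proof needs no asymptotic formula for $|\mathcal A|$.

We record two more consequences. The first concerns polynomial arguments, and the second involves no truncation at all.

\begin{cor}
\label{cor_poly}
With $F$, $h_i$, $f_i$, $K$ and $r$ as in Theorem \ref{main_thm} and $3\le u\le\sqrt{\log x}$,
\[
\sum_{n\le x}\lambda\big(F(n)_{\le r}\big)\prod_{i=1}^kf_i(n+h_i)\ll_{F,k,\epsilon}\frac{Kx}{(\log u)^{1-\epsilon}}.
\]
\end{cor}

\begin{cor}
\label{cor_theta}
With $h_i$, $f_i$ and $\Delta$ as in Theorem \ref{one_factor}, and uniformly for $x\ge3$ and $0<|\theta|\le1/2$,
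\[
\frac1x\sum_{n\le x}e^{2\pi i\theta\Omega(n)}\prod_{j=1}^kf_j(n+h_j)\ll_{k,\epsilon}\frac{\Delta}{\varphi(\Delta)}|\theta|^{2/3-\epsilon}+(\log x)^{-\theta^2}.
\]
\end{cor}

\begin{rem}
These results fall short of Conjecture \ref{uniform} in two ways. First, we cannot restore the prime factors above $x^{1/u}$ in the one altered factor. Second, the loss $K$ matters for a few shifts. One always has $K\ll\log\log x$, and the choice $u=\sqrt{\log x}$ gives cancellation whenever $K\le(\log\log x)^{1-2\epsilon}$. Shifts such as the largest primorial below $x$ are not covered.
\end{rem}

\begin{rem}
The idea of the proof is a comparison of two counts. We dilate the pattern $(n+h_i)_i$ by integers $d$ made of small primes that do not divide $F(n)$. A given integer $d(n+h_i)$ then arises from many pairs $(n,d)$. In a short window there are thus far fewer unknown values of the $f_i$ than there are pairs. On the other hand, the sets $\cP(n)$ attached to different pairs are jointly independent, so no choice of the unknown values can correlate with them.

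Several ingredients have precedents. Dilation by small primes is the basis of the orthogonality criterion of Daboussi, K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite{BSZ}, and of \cite{Tao}. The use of many auxiliary primes to create multiplicity comes from OpenAI's work on shifted primes; see the account in \cite[Section 2]{Lichtman}, which also sorts integers by blocks of primes in the manner of \cite{MR}. Playing concentration against a union bound is how Sarnak \cite{Sarnak} passes from Chowla's Conjecture to M\"obius disjointness.
\end{rem}

\subsection{Sarnak's Conjecture}

A bounded sequence is \emph{deterministic} if, for each $\epsilon>0$, its blocks of length $m$ can be covered by $e^{o(m)}$ balls of radius $\epsilon$ in the supremum norm. Sarnak conjectured that $\lambda$ is orthogonal to all such sequences. The products in Theorem \ref{one_factor} have this property.

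\begin{cor}
\label{cor_Sarnak}
Let $a(n)$ be deterministic, and take $\chi=1$ and $r=\exp(\sqrt{\log x})$. For fixed $k$, uniformly in $1\le h_i\le\exp\exp\sqrt{\log\log x}$,
\[
\sum_{n\le x}a(n)\lambda_r(n)\lambda(n+h_1)\cdots\lambda(n+h_k)=o(x).
\]
\end{cor}

\begin{proof}
Put $c(n)=\lambda_r(n)\prod_i\lambda(n+h_i)$. For fixed $j_1<\dots<j_s$, translating by $j_1$ turns $c(n+j_1)\cdots c(n+j_s)$ into $\lambda_r(n)$ times multiplicative functions at positive shifts. Theorem \ref{one_factor} applies with $\Delta/\varphi(\Delta)\ll\sqrt{\log\log x}$, so the mean of this product is $o(1)$. Hence the blocks of $c$ of any fixed length $m$ become uniformly distributed in $\{\pm1\}^m$. By Hoeffding's inequality, a uniform sign vector has inner product at most $\epsilon m$ in modulus with each of $e^{o(m)}$ given bounded vectors, with probability tending to $1$ as $m\to\infty$. Averaging over blocks and letting $x\to\infty$, then $m\to\infty$, then $\epsilon\to0$ gives the claim.
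\end{proof}

\subsection{Outline}
Section \ref{Siegel} contains the only input from $L$-functions, which is needed just for non-principal $\chi$ in Theorem \ref{one_factor}. Section \ref{Reduction} reduces Theorem \ref{main_thm} to a sum over integers with a convenient supply of small prime factors. That sum is estimated in Section \ref{Proof}, and the remaining results are deduced in Section \ref{Deduction}. Appendices \ref{Sieve} and \ref{Random} prove the sieve estimate and the probabilistic inequality that we use.

\section{Zeros of $L$-functions and the values $\chi(p)$}
\label{Siegel}

Theorem \ref{Chinis} relies on $\chi(p)=-1$ for most primes. We need the opposite information, and it is supplied by the following theorem.

\begin{thm}[\cite{OAIQRH}]
\label{QRH}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{thm}

\begin{lem}
\label{split_primes}
Let $x$ be large, let $\chi$ be a real character of modulus at most $x$, and let $r\ge(\log x)^{32}$. Then
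\[
\sum_{(\log x)^{32}<p\le r}\frac{1+\chi(p)}p\ge\log\frac{\log r}{\log\log x}-O(1).
\]
\end{lem}

\begin{proof}
For principal $\chi$ this follows from Mertens' theorem. Otherwise, Theorem \ref{QRH} and the explicit formula give
\[
\sum_{n\le y}\chi(n)\Lambda(n)\ll y^{7/8}\log^2(xy)\ll y^{15/16}\log^2y\qquad\big(y\ge(\log x)^{32}\big).
\]
By partial summation the terms $\chi(p)/p$ contribute $O(1)$, and Mertens' theorem again finishes the proof.
\end{proof}

\section{Passing to typical integers}
\label{Reduction}

In this section and the next, the notation is that of Theorem \ref{main_thm}, and implied constants may depend on $F$, $k$ and $\epsilon$. We may assume that $\epsilon\le1$ and that $u$, hence also $x$, is large in terms of these data. In particular, no prime above $\log u$ divides the leading coefficient of $F$. We may also assume $z<r$, since otherwise the sum in \eqref{main_bound} vanishes. Set
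\[
\eta=\frac{\epsilon}{10(\kappa+1)},\qquad \ell=\lceil10\eta^{-2}\rceil,\qquad J=\lceil(\log u)^\eta\rceil,\qquad P=u^{1/(200(k+1)J)},\qquad w=u^{1/10},
\]
and write $\Phi_0=\Phi-\E\,\Phi(\bP)$.

Take the primes in $(\log u,P]$ that do not divide $\Delta$. Divide them greedily into disjoint \emph{blocks} $\cB_1,\dots,\cB_B$, each with sum of reciprocals in $[\eta,2\eta]$, leaving a remainder whose sum of reciprocals is less than $\eta$. Let $\Sigma$ be the sum of $1/p$ over all the blocks. Mertens' theorem and the inequality $\sum_{p\mid\Delta}1/p\le\log K$ give
\begin{equation}
\label{blocks}
B\le\eta^{-1}\log\log u,\qquad e^{-\Sigma}\ll K\frac{\log\log u}{\log P}\ll K(\log u)^{-1+2\eta}.
\end{equation}
For an integer $n$, let $\cR(n)$ be the union of those blocks that contain no prime factor of $F(n)$. Call $n$ \emph{typical} if each of $n+h_1,\dots,n+h_k$ is divisible by at least $\ell$ distinct primes of $\cR(n)$.

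\begin{lem}
\label{typical}
All but $O(Kx(\log u)^{-1+\epsilon})$ integers $1\le n\le x$ are typical.
\end{lem}

\begin{proof}
The property is periodic modulo $\prod_{p\le P}p\le x$, so it suffices to treat a uniformly random residue class. Fix $i$ and a block $\cB$, with sum of reciprocals $s$. Consider the event that $n+h_i$ has a prime factor in $\cB$ while $F(n)$ has none. If $p\in\cB$ divides $n+h_i$, then $p\nmid F(n)$, because $p\nmid\Delta$. Counting only the cases with exactly one such $p$, we see that the event has probability at least
\[
\sum_{p\in\cB}\frac1p\prod_{\substack{p'\in\cB\\ p'\ne p}}\Big(1-\frac{\kappa+1}{p'}\Big)\ge s\big(1-2(\kappa+1)\eta\big).
\]
The events for different blocks are independent. If $R$ of them occur, then by \eqref{blocks},
\[
\mathbb P(R<\ell)\le\eta^{-\ell}\,\E\,\eta^{R}\ll\exp\big(-(1-(2\kappa+3)\eta)\Sigma\big)\ll K(\log u)^{-1+(2\kappa+5)\eta}.
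\]
Summing over $i$ proves the lemma.
\end{proof}

Next we separate the primes up to $w$ from the functions $f_i$. Let $Q_0$ be a fixed positive integer exceeding the distance between any two complex roots of $F$, and put
\[
E=\Big\lceil\frac{\log u}{\log2}\Big\rceil,\qquad Q_1=QQ_0\prod_{p\le w}p^E,\qquad \cP_0(n)=\{w<p\le z:\ p\mid F(n)\}.
\]

\begin{prop}
\label{core}
Let $\cR$ be a nonempty union of blocks. Let $\cN$ be the set of typical integers $n$ in a given class modulo $Q_0$ such that $\cR(n)=\cR$ and no prime $p>z$ divides both $Q$ and $F(n)$. Let $\psi_1(n)$ be a $1$-bounded function of $n\bmod Q_1$ and $\cP_0(n)$. Let $b_1,\dots,b_k$ be $1$-bounded functions on $\Z$ with $b_i(pm)=b_i(m)$ for all $p\in\cR$ and $m\in\Z$. Then
\[
S:=\sum_{n\in\cN\cap[1,x]}\Phi_0(\cP(n))\,\psi_1(n)\prod_{i=1}^kb_i(n+h_i)\ll x(\log u)^{-1-1/\eta}.
\]
\end{prop}

Observe that $\cN$ is a union of residue classes modulo $Q_1$.

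\begin{lem}
Proposition \ref{core} implies Theorem \ref{main_thm}.
\end{lem}

\begin{proof}
Since $F$ has no repeated roots, Hensel's lemma shows that it has $O(1)$ roots modulo any prime power. Therefore only $O(x/w)$ integers $n\le x$ satisfy one of the following:
\begin{enumerate}
\item $p^E$ divides $F(n)$ or some $n+h_i$, for a prime $p\le w$;
\item $p^2\mid F(n)$ for a prime $w<p\le z$;
\item $p\mid F(n)$ for a prime $p>z$ dividing $Q$.
\end{enumerate}
For (3) we used $\sum_{p\mid Q,\,p>z}1/p\ll(\log 3Q)/z\le1/u$. For the remaining $n$, the quantity
\[
\psi(n)\prod_{i=1}^kf_i\big((n+h_i)_{\le w}\big)
\]
is determined by $n\bmod Q_1$ and $\cP_0(n)$. Extend it to a $1$-bounded function $\psi_1$ of these data. Put $b_i(m)=f_i(m_{>w})$ for $m\ne0$ and $b_i(0)=0$. As $P\le w$, these functions are invariant under multiplication by any prime in a block.

We may now replace $\psi(n)\prod_if_i(n+h_i)$ by $\psi_1(n)\prod_ib_i(n+h_i)$ in \eqref{main_bound}, and delete the integers in (3), at a cost of $O(x/w)$. We delete the atypical integers using Lemma \ref{typical}. What is left splits into at most $Q_02^B\ll(\log u)^{1/\eta}$ sums of the form $S$.
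\end{proof}

\section{Proof of Theorem \ref{main_thm}}
\label{Proof}

It remains to prove Proposition \ref{core}. Put $L=\sum_{p\in\cR}1/p$, so that $\eta\le L\le\log\log u$.

\subsection{Choosing the dilations}
Let $\sigma_s$ be the sum of $1/m$ over the integers $m$ that are products of $s$ primes of $\cR$, repetitions allowed. We claim that
\begin{equation}
\label{sigma}
L^s\le s!\,\sigma_s\le\prod_{j=0}^{s-1}\Big(L+\frac j{\log u}\Big).
\end{equation}
Indeed, $s!\,\sigma_s$ is the sum of $\prod_p(e_p!/p^{e_p})$ over ordered $s$-tuples of primes of $\cR$, where $e_p$ is the number of times $p$ occurs. Appending $p$ to a $j$-tuple multiplies its weight by $(e_p+1)/p$, and the sum of these multipliers lies between $L$ and $L+j/\log u$.

Since $(J+\ell)^2=o(\log u)$, it follows from \eqref{sigma} that $\sigma_{J+\ell}\le2\sigma_J(L/J)^\ell$. The integers counted by $\sigma_J$ lie in $(1,P^J]$, which is covered by at most $\log u$ dyadic intervals. We can therefore choose a power of two $D\le P^J$ such that the set $\cD$ of these integers in $(D,2D]$ satisfies
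\[
|\cD|\ge\frac{D\sigma_J}{\log u}.
\]

Let $\cV$ be the set of integers divisible by a product of $J+\ell$ primes of $\cR$. Because the elements of $\cN$ are typical,
\begin{equation}
\label{inV}
d(n+h_i)\in\cV\qquad(n\in\cN,\ d\in\cD,\ 1\le i\le k).
\end{equation}
The set $\cV$ is small compared with the number of pairs $(n,d)$:
\begin{equation}
\label{sizeV}
\big|\cV\cap[-4Dx,4Dx]\big|\le8Dx\sigma_{J+\ell}+1\ll\delta|\cD|x,\qquad\text{where }\delta:=(L/J)^\ell\log u.
\end{equation}

\subsection{Cutting the sum into windows}
Define the set of integers
\[
\cW=\{v_1h_1+\dots+v_kh_k:\ 1\le v_1,\dots,v_k\le D\}.
\]
For each $i$, all the numbers $a+dh_i$ with $a\in\cW$ and $d\in\cD$ lie in $\cW_i:=\cW+\{0,Dh_i,2Dh_i\}$, and $|\cW_i|\le3|\cW|$. However large the shifts are,
\[
|\cW||\cD|\le D^{k+1}\le N:=u^{1/200}.
\]
Put $M=Q_1\prod_{p\le w}p^J$ and $T=\lceil x^{1/8}\rceil$. Then $dQ_1\mid M$ for all $d\in\cD$. Also $MT\le x^{2/3}$, since $\log(M/Q)\ll w\log u\ll(\log x)^{1/5}$.

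Let $G(n)$ be the summand of $S$, taken to be zero outside $\cN\cap[1,x]$. For $Y\in\Z$, define
\[
S(Y)=\sum_{\substack{a\in\cW,\ d\in\cD\\ d\mid Y+a}}G\Big(\frac{Y+a}d\Big).
\]
Each pair $(a,d)$ contributes exactly $S$ to $\sum_YS(Y)$. Hence, with $t$ uniform in $\{1,\dots,T\}$,
\begin{equation}
\label{average}
|\cW||\cD|\,|S|\le\sum_{Y\in\Z}\E_t\,|S(Y+Mt)|.
\end{equation}

Call $Y$ a \emph{boundary value} if $(Y+a)/d$ is within $x^{2/3}$ of $1$ or of $x$ for some $a\in\cW$ and $d\in\cD$. There are $O(NDx^{2/3})$ boundary values, and their total contribution to \eqref{average} is $O(N^3x^{2/3})$.

For any $Y$, let $\cE(Y)$ be the set of pairs $e=(a,d)\in\cW\times\cD$ for which $n_e:=(Y+a)/d$ belongs to $\cN\cap[1,x]$. Put $n_e(t)=n_e+Mt/d$, so that $n_e(t)\equiv n_e\pmod{Q_1}$. If $Y$ is not a boundary value, the invariance of the $b_i$ gives
\begin{equation}
\label{window}
S(Y+Mt)=\sum_{e=(a,d)\in\cE(Y)}\Phi_0\big(\cP(n_e(t))\big)\,\psi_1(n_e(t))\prod_{i=1}^kb_i(Y+Mt+a+dh_i)
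\end{equation}
for all $1\le t\le T$. Let
\[
V_i(Y)=\{a+dh_i:\ (a,d)\in\cE(Y)\},\qquad v(Y)=\sum_{i=1}^k|V_i(Y)|.
\]
Thus $v(Y)$ counts the values of $b_1,\dots,b_k$ that enter \eqref{window}. If $c\in V_i(Y)$, then $c\in\cW_i$, and $Y+c\in\cV\cap[-4Dx,4Dx]$ by \eqref{inV}. Together with \eqref{sizeV}, this gives the second of the bounds
\begin{equation}
\label{counts}
\sum_Y|\cE(Y)|\le|\cW||\cD|x,\qquad \sum_Yv(Y)\ll\delta|\cW||\cD|x;
\end{equation}
the first is immediate from the definition.

\subsection{Independence within a window}

\begin{lem}
\label{independence}
Fix $Y$, and let $t$ be uniform in $\{1,\dots,T\}$. The family
\[
\big(\cP_0(n_e(t)),\ \cP(n_e(t))\big)_{e\in\cE(Y)}
\]
is within $O(u^{-1/2})$ in total variation of a family whose second components are independent copies of $\bP$, jointly independent of all the first components.
\end{lem}

\begin{proof}
For $e=(a,d)$, put $F_e(X)=d^\kappa F((X+a)/d)\in\Z[X]$. A prime $p>w$ divides $F(n_e(t))$ if and only if it divides $F_e(Y+Mt)$.

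We first show that $F_e$ and $F_{e'}$ have no common complex root when $e\ne e'=(a',d')$. Suppose $X$ is one. Then $X+a=d\alpha$ and $X+a'=d'\alpha'$ for some roots $\alpha,\alpha'$ of $F$, and so
\begin{equation}
\label{collision}
d(n_e-\alpha)=Y-X=d'(n_{e'}-\alpha').
\end{equation}
Let $p\in\cR$, and extend the $p$-adic valuation to the splitting field of $F$. The leading coefficient of $F$ is a unit, so all its roots are integral. Moreover $F(n_e)$ and $F(n_{e'})$ are units, because $\cR(n_e)=\cR(n_{e'})=\cR$. It follows that $n_e-\alpha$ and $n_{e'}-\alpha'$ are units. By \eqref{collision}, $d$ and $d'$ have the same valuation at each $p\in\cR$, whence $d=d'$. Now $|n_e-n_{e'}|=|\alpha-\alpha'|<Q_0$, while $n_e\equiv n_{e'}\pmod{Q_0}$. Thus $n_e=n_{e'}$ and $e=e'$, a contradiction.

The resultant of $F_e$ and $F_{e'}$ is therefore a nonzero integer, of size at most $(3uH)^{O(1)}$. It has $O(\log3H)$ prime factors above $z$, since $z\ge u$. Call a prime $p>z$ \emph{bad} if it divides $Q$ or one of these resultants. The number of bad primes is
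\[
\ll N^2\log(3QH)=N^2z/u.
\]

A prime $p>w$ divides $M$ only if it divides $Q$, and in that case the conditions $p\mid F(n_e(t))$ do not depend on $t$. For every other prime $p\in(w,r]$, each such condition selects $\nu(p)\le\kappa$ classes of $t$ modulo $p$. So at most $\kappa N$ classes are involved at each prime. Since $T\ge r^{u/8}$, Lemma \ref{FL} lets us take $t$ uniform modulo the product of these primes, at a cost of $O(e^{-cu})$ in total variation. Different primes then behave independently.

For $z<p\le r$, compare the vector $(1_{p\mid F(n_e(t))})_e$ with a vector of independent Bernoulli variables of mean $\nu(p)/p$. If $p$ is bad, each vector is zero with probability at least $1-\kappa N/z$; for $p\mid Q$ this uses the definition of $\cN$. If $p$ is not bad, the events $p\mid F(n_e(t))$ are pairwise disjoint and have probability $\nu(p)/p$ each, so the two vectors are within $(\kappa N/p)^2$ in total variation. Replacing the first vector by the second at every $p\in(z,r]$ costs
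\[
\ll\frac{N^2z}{u}\cdot\frac Nz+\frac{N^2}z\ll u^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Bounding the contribution of one window}
Let $Y$ not be a boundary value. By \eqref{window},
\[
|S(Y+Mt)|\le\sup_{\beta_1,\dots,\beta_k}\Bigg|\sum_{e=(a,d)\in\cE(Y)}\Phi_0\big(\cP(n_e(t))\big)\,\psi_1(n_e(t))\prod_{i=1}^k\beta_i(a+dh_i)\Bigg|,
\]
where $\beta_i$ ranges over all $1$-bounded functions on $V_i(Y)$. The functions $b_i$ no longer appear. The right-hand side is at most $2|\cE(Y)|$, and it depends on $t$ only through the family in Lemma \ref{independence}, because $n_e(t)\bmod Q_1$ is constant.

Pass to the second family of that lemma and condition on its first components. The coefficients $\Phi_0(\cdot)\psi_1(\cdot)$ become independent random variables of mean zero and modulus at most $2$. Lemma \ref{sup} then gives
\begin{equation}
\label{one_window}
\E_t\,|S(Y+Mt)|\ll\sqrt{|\cE(Y)|\,v(Y)}+u^{-1/2}|\cE(Y)|.
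\end{equation}

\subsection{Assembling the estimates}
Insert \eqref{one_window} into \eqref{average}, and apply the Cauchy--Schwarz inequality and \eqref{counts}. Including the boundary values, we obtain
\[
S\ll\delta^{1/2}x+u^{-1/2}x+N^3x^{2/3}.
\]
For large $u$ we have $L/J\le(\log u)^{-\eta/2}$, so the choice of $\ell$ gives
\[
\delta^{1/2}\le(\log u)^{1/2-\eta\ell/4}\le(\log u)^{-1-1/\eta}.
\]
The other two terms also satisfy the required bound, as $u\le\log x$. This proves Proposition \ref{core}, and with it Theorem \ref{main_thm}. \qed

\section{Proof of Theorem \ref{one_factor} and the corollaries}
\label{Deduction}

In each proof we may suppose that $x$ is large.

\begin{proof}[Proof of Theorem \ref{one_factor}]
It suffices to bound $\sum_{n\le x}c(n)\lambda_r(n)\prod_if_i(n+h_i)$ for any $1$-bounded function $c$ of period $q$. With $E=\lceil\log u/\log2\rceil$, we apply Theorem \ref{main_thm} to
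\[
F(X)=X,\qquad H=x,\qquad Q=q^2\prod_{p\le u}p^E.
\]
As $u\le\sqrt{\log x}$, we have $Q\le x^{1/2}$ and $z\le(\log x)^2<r$.

Only $O(x/u)$ integers $n\le x$ are divisible by $p^E$ for some $p\le u$, by $p^2$ for some $p>u$, or by a prime $p>z$ that divides $q$. For every other $n$,
\[
\lambda_r(n)=\lambda(n_{\le z})\,\chi(n_{>z})\,\Phi(\cP(n)),\qquad\text{where }\Phi(\cP)=\prod_{p\in\cP}(-\chi(p)).
\]
For these $n$, the exponent of any prime $p\mid q$ in $qn$ is at most its exponent in $Q$. Hence $n_{>z}\bmod q$ is determined by $n\bmod Q$ and $n_{\le z}$. Thus $c(n)\lambda(n_{\le z})\chi(n_{>z})$ agrees on these $n$ with a function $\psi$ of the type allowed in Theorem \ref{main_thm}. Finally, Lemma \ref{split_primes} gives
\[
0\le\E\,\Phi(\bP)=\prod_{z<p\le r}\Big(1-\frac{1+\chi(p)}p\Big)\ll\frac{\log\log x}{\log r}\ll(\log x)^{-1/3},
\]
so the result follows from \eqref{main_bound}.
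\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_poly}]
Take $Q=1$, $H=x$, $\psi(n)=\lambda(F(n)_{\le z})$ and $\Phi(\cP)=(-1)^{|\cP|}$. Then $\lambda(F(n)_{\le r})=\psi(n)\Phi(\cP(n))$ unless $p^2\mid F(n)$ for some $z<p\le r$. This happens for $O(x/z)$ integers $n\le x$, since $r^2\le x$. By the prime ideal theorem, $\sum_{p\le y}\nu(p)/p=g\log\log y+O(1)$, where $g\ge1$ is the number of irreducible factors of $F$ over $\mathbb Q$. Consequently
\[
\E\,\Phi(\bP)=\prod_{z<p\le r}\Big(1-\frac{2\nu(p)}p\Big)\ll\Big(\frac{\log z}{\log r}\Big)^2\ll(\log x)^{-1/2},
\]
and \eqref{main_bound} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_theta}]
The bound is trivial if $\theta^2\log\log x\le1$. Otherwise define $u$ by $\log u=|\theta|^{-2/3}$, so that $3\le u\le\sqrt{\log x}$, and take $F(X)=X$, $Q=1$ and $H=x$. The Tur\'an--Kubilius inequality gives
\[
\sum_{n\le x}|\Omega(n_{>r})-\log u|\ll x\sqrt{\log u}.
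\]
We may therefore replace $e^{2\pi i\theta\Omega(n_{>r})}$ by a constant of modulus $1$, with error $O(|\theta|^{2/3}x)$. The integers divisible by the square of a prime above $z$ contribute $O(x/u)$, which is also $O(|\theta|^{2/3}x)$. Now apply \eqref{main_bound} with $\psi(n)=e^{2\pi i\theta\Omega(n_{\le z})}$ and $\Phi(\cP)=e^{2\pi i\theta|\cP|}$. Its right-hand side is $O(K|\theta|^{2/3-\epsilon}x)$, and
\[
|\E\,\Phi(\bP)|\ll\exp\Big(-(1-\cos2\pi\theta)\sum_{z<p\le r}\frac1p\Big)\le(\log x)^{-\theta^2},
\]
because $1-\cos2\pi\theta\ge8\theta^2$ and the sum over $p$ is at least $\frac13\log\log x$.
\end{proof}

\appendix

\section{A fundamental lemma in total variation}
\label{Sieve}

We need a form of Kubilius's fundamental lemma in which the sieve dimension may grow. The proof uses the Brun--Hooley sieve \cite{FH}.

\begin{lem}
\label{FL}
There are absolute constants $c,C>0$ with the following property. Let $m\ge1$, $y\ge2$, $v\ge Cm$, and let $T\ge y^v$ be an integer. For each prime $p\le y$, let $A_p$ be a set of at most $m$ classes modulo $p$, and put
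\[
\cH(t)=\{(p,\alpha):\ p\le y,\ \alpha\in A_p,\ t\equiv\alpha\bmod p\}.
\]
The laws of $\cH(t)$ for $t$ uniform in $\{1,\dots,T\}$ and for $t$ uniform modulo $\prod_{p\le y}p$ differ by $O(e^{-cv})$ in total variation.
\end{lem}

\begin{proof}
Write $\mathbb P_T$ for the first distribution of $t$, and $\mathbb P$, $\E$ for the second. Put $y_j=y^{2^{1-j}}$ and $s_j=2j\lfloor v/400\rfloor$, and consider those $j\ge1$ with $y_j\ge2$. Let $\cH_j$ be the part of $\cH$ with $y_{j+1}<p\le y_j$, and let $N_j=|\cH_j|$. Under $\mathbb P$ the $\cH_j$ are independent, and $\E\,6^{N_j}\le e^{O(m)}$ by Mertens' theorem.

Define the \emph{symbol} of $\cH_j$ to be $\cH_j$ itself if $N_j\le s_j$, and $*$ otherwise. For the possible symbols, set
\[
U_{j,\sigma}=\sum_{\substack{\sigma\subset\tau\subset\cH_j\\ |\tau\setminus\sigma|\le s_j}}(-1)^{|\tau\setminus\sigma|}\quad(\sigma\ne*),\qquad U_{j,*}=\binom{N_j}{s_j+1}.
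\]
Since $s_j$ is even, the Bonferroni inequalities show that each $U_{j,\sigma}$ majorizes the indicator of the symbol being $\sigma$. The sum $U_j=\sum_\sigma U_{j,\sigma}$ equals $1$ if $N_j\le s_j$, and it is always at most $2\cdot3^{N_j}$. If $C$ is large and $c$ is small, this gives
\[
\E\,U_j\le1+2^{1-s_j}\,\E\,6^{N_j}\le1+e^{-cjv},\qquad \mathbb P(N_j>s_j)\le e^{-cjv}.
\]

For each $j$, the $U_{j,\sigma}$ together consist of at most $y_j^{7s_j}$ terms $\pm1_{\tau\subset\cH_j}$, because there are at most $y_j^2$ possible pairs $(p,\alpha)$. Hence the products $U_{\boldsymbol\sigma}=\prod_jU_{j,\sigma_j}$, over all sequences $\boldsymbol\sigma$ of symbols, expand into at most $\prod_jy_j^{7s_j}\le y^{v/5}$ terms in total. Each term is zero or, up to sign, the indicator of a residue class. Its means under $\mathbb P_T$ and $\mathbb P$ therefore differ by at most $1/T$. Using $U_{\boldsymbol\sigma}$ to bound $\mathbb P_T(\boldsymbol\sigma)$, and noting that $\E\,U_{\boldsymbol\sigma}\ge\mathbb P(\boldsymbol\sigma)$, we find
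\[
\sum_{\boldsymbol\sigma}\big(\mathbb P_T(\boldsymbol\sigma)-\mathbb P(\boldsymbol\sigma)\big)^+\le\prod_j\E\,U_j-1+\frac{y^{v/5}}T\ll e^{-cv}.
\]
The left-hand side is the total variation distance between the two laws of the symbols. The symbols determine $\cH$ unless one of them is $*$, which has probability $O(e^{-cv})$ under $\mathbb P$.
\end{proof}

\section{Random multilinear forms}
\label{Random}

\begin{lem}
\label{sup}
Let $\cE$ be a finite set, with maps $\pi_i:\cE\to V_i$ to finite sets for $1\le i\le k$, and put $v=\sum_i|V_i|$. Let $(\xi_e)_{e\in\cE}$ be independent complex random variables with mean zero and $|\xi_e|\le2$. Then
\[
\E\sup_{\beta_1,\dots,\beta_k}\Bigg|\sum_{e\in\cE}\xi_e\prod_{i=1}^k\beta_i(\pi_i(e))\Bigg|\ll_k\sqrt{|\cE|\,v},
\]
where $\beta_i$ ranges over the $1$-bounded functions on $V_i$.
\end{lem}

\begin{proof}
We may assume that $\cE$ is nonempty, so that $v\ge1$. The sum is an affine function of each of the $v$ variables $\beta_i(c)$. The unit disc lies in the square with corners $\pm1\pm\sqrt{-1}$. By convexity, the supremum is at most the maximum over the $4^v$ ways of assigning a corner to each variable.

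Taking real and imaginary parts with both signs, we bound this by $2\max_jZ_j$, where $1\le j\le4^{v+1}$. Each $Z_j$ is a sum of $|\cE|$ independent real variables of mean zero and modulus at most $2^{k/2+1}$. Hoeffding's lemma gives $\E\,e^{sZ_j}\le\exp(2^{k+1}s^2|\cE|)$ for $s>0$. By Jensen's inequality,
\[
\E\max_jZ_j\le\frac1s\log\sum_j\E\,e^{sZ_j}\le\frac{(v+1)\log4}s+2^{k+1}s|\cE|.
\]
The choice $s=\sqrt{v/|\cE|}$ completes the proof.
\end{proof}

\end{document}
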